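\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage[round]{natbib}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{problem}[lemma]{Problem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Lax}{\mathcal{L}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\wt}{\widetilde}

\title{Reciprocity for Jack characters\\ and the $b$-conjecture at negative degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract.}
The $b$-conjecture of Goulden and Jackson predicts that certain coefficients
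built from Jack polynomials count bipartite maps, with prescribed white, black
and face degrees, according to a measure of non-orientability. Once all faces
except some digons are fixed, these coefficients are piecewise polynomial in the
vertex degrees. We prove that the predicted positivity holds, up to an explicit
sign, at negative degrees. More precisely, we prove the analogue of the
conjecture for maps with nonnegative integer weights on the edges, on all
surfaces and with all three profiles prescribed. The same argument gives short
proofs of the positivity theorems of Ben Dali--Do\l\k{e}ga and
Chapuy--Do\l\k{e}ga. The conjecture at positive degrees remains open.

\medskip
\noindent\textbf{R\'esum\'e.}
Les coefficients de la $b$-conjecture de Goulden et Jackson sont polynomiaux par
morceaux en les degr\'es des sommets. Nous montrons que la positivit\'e pr\'edite
est vraie, au signe pr\`es, aux degr\'es n\'egatifs. Ces valeurs comptent des
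cartes biparties pond\'er\'ees selon une mesure de non-orientabilit\'e. La
conjecture originale reste ouverte.
\end{abstract}

\section{Introduction}

\subsection{Jack characters and bipartite graphs}

Let $J_\lambda$ be the Jack polynomial with parameter $\alpha=1+b$, written in
the power sums $p=(p_1,p_2,\dots)$, and put $\delta=(1,0,0,\dots)$. For a
partition $\pi$, the \emph{Jack character} is the function on Young diagrams
\[
\Ch_\pi(\lambda)=\Big(\prod_i \pi_i\,\partial_{p_{\pi_i}}\Big)J_\lambda\Big|_{p=\delta}.
\]
For $\alpha=1$ it is the normalized character of the symmetric group.

\cite{DS11} asked how to expand such functions in the numbers $N_G(\lambda)$ of
embeddings of bipartite graphs $G$ into $\lambda$. For $\alpha\in\{1,2\}$ the
answer is a sum over bipartite maps with face type $\pi$. \cite{DFS14} proposed
that in general each map should carry a weight which measures its
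non-orientability. One aim was the conjecture of \cite{Las08} that $\Ch_\pi$ is,
up to signs, a positive polynomial in $b$ and in the multirectangular coordinates
of $\lambda$. This conjecture was proved by \cite{BD23}.

\subsection{The $b$-conjecture}

A measure of non-orientability is also the subject of an older problem. Let
$j_\lambda$ be the squared norm of $J_\lambda$. \cite{GJ96} defined coefficients
$h^\pi_{\mu\nu}$ by
\[
\tau(p,q,r)=\sum_\lambda\frac{J_\lambda(p)J_\lambda(q)J_\lambda(r)}{j_\lambda},
\qquad
\alpha\log\tau=\sum_{n\ge1}\frac1n\sum_{\mu,\nu,\pi\vdash n}
h^\pi_{\mu\nu}(b)\,p_\mu q_\nu r_\pi .
\]
The value $h^\pi_{\mu\nu}(1)$ is the number of rooted connected bipartite maps
with white degrees $\mu$, black degrees $\nu$ and face degrees $2\pi$. The value
$h^\pi_{\mu\nu}(0)$ is the number of the orientable ones
\citep{GJ96,GJ96b}. The \emph{$b$-conjecture} asserts that
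$h^\pi_{\mu\nu}\in\N[b]$, where $\N=\{0,1,2,\dots\}$.

These coefficients are polynomials \citep{DF17} with integer coefficients
\citep{Moz26}. \cite{CD22} proved positivity after summation over all $\nu$ of a
given length, that is, when one of the three profiles is forgotten. With all
three profiles, positivity is known only in special cases. For instance,
\cite{Thi26} treats $\pi=(k,1^{n-k})$ when $k\le9$, or when the Euler genus is at
most $4$.

\subsection{Weights on bipartite graphs}

Our graphs are finite and bipartite. They may have multiple edges and have no
isolated vertices. We write $V_1$, $V_2$ and $E$ for the sets of white vertices,
black vertices and edges. For $m\colon E\to\N$, let $m(v)$ be the sum of $m$ over
the edges at the vertex $v$. Put
\[
\Phi_G=\sum_{m\colon E\to\{1,2,\dots\}}\ \prod_{u\in V_1}p_{m(u)}\prod_{v\in V_2}q_{m(v)},
\qquad
\Psi_G=\sum_{m\colon E\to\{0,1,\dots\}}\ \prod_{u\in V_1}p_{m(u)}\prod_{v\in V_2}q_{m(v)} .
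\]
The second series involves two extra variables $p_0$ and $q_0$.

For a nonempty partition $\pi$ we collect the coefficients in which $\pi$ is
completed by digons:
\begin{equation}\label{eq:K}
K_\pi=\Big(\prod_i\pi_i\,\partial_{r_{\pi_i}}\Big)\alpha\log\tau\Big|_{r=\delta}
=\sum_{e\ge0}\frac{z_\pi}{|\pi|+e}\binom{m_1(\pi)+e}{e}
\sum_{\mu,\nu\vdash|\pi|+e}h^{\pi\cup1^e}_{\mu\nu}\,p_\mu q_\nu .
\end{equation}
Here $m_i(\pi)$ is the multiplicity of $i$ in $\pi$ and
$z_\pi=\prod_i i^{m_i(\pi)}m_i(\pi)!$. The $b$-conjecture holds if and only if
all the series $K_\pi$ have nonnegative coefficients.

A chain of digons can be collapsed to one edge with a positive weight. Hence, for
$b\in\{0,1\}$, the series $K_\pi$ is a sum of $\Phi_M$ over maps $M$ with face
type $\pi$. So the $b$-conjecture is a statement about maps with \emph{positive}
edge weights, in which the face degrees and the total weight at each vertex are
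prescribed. We shall see that Lassalle's conjecture concerns the same series, with
all edge weights equal to \emph{zero}. This suggests the following question.

\begin{problem}\label{prob}
Does the $b$-conjecture hold for maps with nonnegative edge weights?
\end{problem}

\subsection{The main result}

We show that $K_\pi$ is a finite linear combination $\sum_Ga_G\Phi_G$ with
$a_G\in\Z[b]$. The expansion is not unique, but the \emph{reciprocal series}
$K_\pi^*=\sum_G(-1)^{|E(G)|}a_G\Psi_G$ does not depend on it. Our main result,
Theorem~\ref{thm:main}, solves Problem~\ref{prob}: for every $\pi$,
\begin{equation}\label{eq:intro}
(-1)^{|\pi|}K_\pi^*=\sum_{M}\ \sum_{m\colon E(M)\to\N}
b^{\eta(M,m)}\prod_{u\in V_1}p_{m(u)}\prod_{v\in V_2}q_{m(v)} .
\end{equation}
The outer sum runs over labeled maps with face type $\pi$, on all surfaces. The
exponent $\eta(M,m)\in\N$ vanishes exactly when $M$ is orientable. No profile is
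forgotten, and there is no restriction on the genus or on the degrees.

The coefficients in \eqref{eq:intro} are, up to sign, the values of the
Goulden--Jackson coefficients at negative vertex degrees
(Corollary~\ref{cor:negative}). For example, the coefficient of $p_nq_n$ is
$(\alpha+2b^2)\binom{n-1}{2}$ in $K_3$ and $(\alpha+2b^2)\binom{n+2}{2}$ in
$-K_3^*$. Theorem~\ref{thm:main} also allows the vertices to lie on several
levels. In that form its terms of weight zero give the theorem of \cite{BD23}.

We do \emph{not} prove the $b$-conjecture itself, and we do not know how to
deduce it from \eqref{eq:intro}. Our recursion for $K_\pi$ contains subtractions,
and they disappear only on passing to the reciprocal series.

\subsection{Contents of this article}

Section~\ref{sec:prelim} recalls the Lax operator of \cite{NS13}.
In Section~\ref{sec:diff} we use it to derive a recursion for $K_\pi$.
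In Section~\ref{sec:graphs} we realize the operators of this recursion on graphs
and compute their reciprocals. Section~\ref{sec:main} contains the main theorem,
and Section~\ref{sec:appl} its applications.

Several ingredients have precedents. The Lax operator was used to compute
expectations under Jack measures by \cite{Moll}, and to study Jack characters by
\cite{BD23} and \cite{Thi26}. Other differential equations for the series $K_\pi$
were found by \cite{Ben24}. Counting edge weights to obtain piecewise
polynomiality goes back to \cite{GJV05}. \cite{Thi26} uses the series $\Phi_G$
in his verification of special cases. The signs in our recursion are akin to the
signs of characters of symmetric groups in Boolean cumulants
\citep{RS08,Kos23}. The passage from $\Phi_G$ to $\Psi_G$ is an instance of
combinatorial reciprocity \citep{Sta74}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Jack polynomials}

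We use the following facts from \citet[Section VI.10]{Mac}. Let
$\Lambda=\Q(\alpha)[p_1,p_2,\dots]$, with the scalar product
$\langle p_\mu,p_\nu\rangle=\delta_{\mu\nu}z_\mu\alpha^{\ell(\mu)}$. The adjoint
of multiplication by $p_k$ is $p_k^\perp=\alpha k\,\partial_{p_k}$. The $J_\lambda$
form an orthogonal basis, $J_\lambda(\delta)=1$, and
\[
\Pi(p,q):=\sum_\lambda\frac{J_\lambda(p)J_\lambda(q)}{j_\lambda}
=\exp\sum_{k\ge1}\frac{p_kq_k}{\alpha k}.
\]
In particular $\langle g,\Pi(\,\cdot\,,q)\rangle=g(q)$ for $g\in\Lambda$.

The monic Jack polynomial $P^{(\alpha)}_\lambda$ is the monomial symmetric
function $m_\lambda$ plus terms which are lower in the dominance order. If
$p_k=\sum_ix_i^k$ and $q_k=-\alpha\sum_jy_j^k$, then duality gives
\begin{equation}\label{eq:dual}
\frac{J_\lambda(p)J_\lambda(q)}{j_\lambda}
=(-1)^{|\lambda|}P^{(\alpha)}_\lambda(x)\,P^{(1/\alpha)}_{\lambda'}(y),
\qquad \Pi=\prod_{i,j}(1-x_iy_j).
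\end{equation}

Define $F$ by $\tau(p,q,\delta+r)=\Pi(p,q)\,e^{F/\alpha}$. By \eqref{eq:K},
\[
F=\sum_{\pi\ne\emptyset}K_\pi\,\frac{r_\pi}{z_\pi}.
\]

\subsection{The Lax operator}

The operator $\Lax$ on $\Lambda[w]$ is defined, for $f\in\Lambda$ and $h\ge0$, by
\[
\Lax(fw^h)=\sum_{j\ge1}(p_j^\perp f)\,w^{h+j}+bh\,fw^h+\sum_{j=1}^hp_jf\,w^{h-j}.
\]
It preserves the degree given by $\deg p_j=j$ and $\deg w=1$.

\begin{theorem}[{\citealp[Theorem 2]{NS13}}]\label{thm:NS}
For each $k\ge0$, the operator $T_k\colon f\mapsto[w^0]\Lax^kf$ on $\Lambda$ is
diagonal in the basis $(J_\lambda)$.
\end{theorem}

The cited theorem concerns the contributions to $T_k$ in which the exponent of
$w$ stays positive at all intermediate steps. Cutting at the returns to the
exponent $0$ expresses $T_k$ as a polynomial in these operators.

\section{Differential equations for Jack characters}\label{sec:diff}

We use the following operators on series $U$ in $p,q,r,w$ which are divisible by
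$w$:
\[
D=w\,\partial_w,\qquad
\nabla=\sum_{j\ge1}j\,w^j\partial_{p_j},\qquad
C(w^h)=\sum_{j=1}^{h-1}p_j\,w^{h-j},\qquad
\{U\}=\sum_{h\ge1}p_h\,[w^h]U .
\]
Here $C$ is linear over the series in $p,q,r$. We also apply $\nabla$ to series
without $w$, and we put $Q=\sum_{j\ge1}q_jw^j$.

\begin{proposition}\label{prop:system}
There are series $W_1,W_2,\dots$ in $p,q,r,w$, divisible by $w$, such that for
all $k\ge1$
\begin{align}
W_1&=Q+\nabla F-\sum_{j\ge1}r_jW_j,\label{eq:W1}\\
W_{k+1}&=\big(Q+(\nabla F)+bD+C+\alpha\nabla\big)W_k-bk\,W_k\notag\\
&\qquad-\sum_{j=1}^{k-1}j\big((\partial_{r_j}F)+\alpha\,\partial_{r_j}\big)W_{k-j}
-\sum_{j\ge1}r_jW_{k+j},\label{eq:Wk}\\
k\,\partial_{r_k}F&=\{W_k\}.\label{eq:close}
\end{align}
\end{proposition}

\begin{proof}
For $f\in\Lambda$, let $X_f$ be the operator which multiplies each $J_\lambda$ by
$\langle J_\lambda,fe^{p_1/\alpha}\rangle$. Conjugation by $e^{p_1/\alpha}$
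replaces $p_1^\perp$ by $p_1^\perp+1$, so it replaces $\Lax$ by $\Lax+w$. By
Theorem~\ref{thm:NS}, $T_j$ is diagonal and hence self-adjoint. Therefore
\begin{equation}\label{eq:TX}
T_jX_f=X_{f'},\qquad\text{where }f'=[w^0](\Lax+w)^jf .
\end{equation}

For homogeneous $f$, the element $(\Lax+w)^jf$ is $w^jf$ plus terms of lower
degree. So every $\xi\in\Lambda[w]$ has a unique expansion
$\xi=\sum_j(\Lax+w)^jf_j$ with $f_j\in\Lambda$. Define the degree-preserving
operator
\[
Y(\xi)=\sum_j\Lax^jX_{f_j}\colon\Lambda\to\Lambda[w].
\]
The definition and \eqref{eq:TX} give
\begin{equation}\label{eq:Y}
Y\big((\Lax+w)\xi\big)=\Lax\,Y(\xi),\qquad [w^0]\,Y(\xi)=X_{[w^0]\xi}.
\end{equation}

Let $\Gamma=\Pi(p,r)$ and $Y_k=Y(\Gamma w^k)$, where $Y$ is applied to each
coefficient in $r$. We have $p_j\Gamma=\alpha j\,\partial_{r_j}\Gamma$ and
$p_j^\perp\Gamma=r_j\Gamma$. The first identity in \eqref{eq:Y} thus reads, for
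$k\ge0$,
\begin{equation}\label{eq:Yk}
\Lax Y_k=Y_{k+1}+bk\,Y_k+\sum_{j=1}^k\alpha j\,\partial_{r_j}Y_{k-j}
+\sum_{j\ge1}r_jY_{k+j}.
\end{equation}
The second identity shows that $[w^0]Y_k=0$ for $k\ge1$.

Apply these operators to $\Pi(p,q)$. The eigenvalue of $Y_0=X_\Gamma$ on
$J_\lambda$ is $J_\lambda(\delta+r)$, so $Y_0\Pi=\Theta$, where
$\Theta=\Pi e^{F/\alpha}$. Put $W_k=\Theta^{-1}Y_k\Pi$. Then $W_0=1$, and $W_k$ is
divisible by $w$ for $k\ge1$. Conjugation by $\Theta$ gives
\[
\Theta^{-1}p_j^\perp\Theta=q_j+j(\partial_{p_j}F)+\alpha j\,\partial_{p_j},
\qquad
\Theta^{-1}\alpha\,\partial_{r_j}\Theta=(\partial_{r_j}F)+\alpha\,\partial_{r_j}.
\]
Hence \eqref{eq:Yk} for $k=0$ becomes \eqref{eq:W1}. For $k\ge1$ its left side
becomes
\[
\big(Q+(\nabla F)+bD+C+\alpha\nabla\big)W_k+\{W_k\}.
\]
On the right side, the only term without $w$ is the term $j=k$ of the first sum,
which equals $k\,\partial_{r_k}F$. Comparing the coefficients of $w^0$ gives
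\eqref{eq:close}, and the remaining terms give \eqref{eq:Wk}.
\end{proof}

Write $W_k=\sum_\pi W_{\pi;k}\,r_\pi/z_\pi$. In the basis $(r_\pi/z_\pi)$, the
product and the operators $r_j$ and $j\,\partial_{r_j}$ have nonnegative integer
structure constants. Equation \eqref{eq:close} says that
$K_{\pi\cup k}=\{W_{\pi;k}\}$. Call $|\pi|+k$ the \emph{size} of $W_{\pi;k}$, and
$|\pi|$ the size of $K_\pi$. Then \eqref{eq:W1} and \eqref{eq:Wk} express each
$W_{\pi;k}$ through series of smaller size. So the system is a recursion, with
coefficients in $\Z[\alpha,b]$. Its first steps are
\[
W_{\emptyset;1}=Q,\qquad W_{\emptyset;2}=Q^2+b(D-1)Q+CQ,\qquad W_{(1);1}=(D-1)Q .
\]

\section{Operations on bipartite graphs}\label{sec:graphs}

\subsection{Layered weightings and reciprocity}

Fix $L\ge1$. A \emph{layered weighting} of $G$ consists of levels
$\lev\colon V_1\sqcup V_2\to\{1,\dots,L\}$ and weights $m\colon E\to\N$. For each
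edge $e$ with white end $u$ and black end $v$ we require that
\[
\lev(u)\le\lev(v),\qquad\text{and}\qquad m(e)=0\ \text{ if }\lev(u)<\lev(v).
\]
Its \emph{monomial} is
$\prod_{u\in V_1}p_{\lev(u),m(u)}\prod_{v\in V_2}q_{\lev(v),m(v)}$. From now on
$\Psi_G$ denotes the sum of the monomials of all layered weightings of $G$. For
$L=1$ this is the series from the introduction.

A \emph{rooted graph} has a distinguished white vertex $o$. In its series $\Phi_G$
and $\Psi_G$, the root contributes the factor $w^{m(o)}$ in place of a variable
$p$. We regard the rooted $\Psi_G$ as a vector with $L$ components, indexed by the
level of the root. Let $\A$ and $\A^\bullet$ be the $\Z[b]$-modules spanned by the
$\Phi_G$ for unrooted and rooted graphs, respectively.

\begin{lemma}\label{lem:star}
The rule $\Phi_G^*=(-1)^{|E(G)|}\Psi_G$ extends to a well-defined linear map on
$\A$ and on $\A^\bullet$. The same holds with coefficients in $\Q$ or
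$\Q(\alpha)$.
\end{lemma}

\begin{proof}
Suppose that $\sum_Ga_G\Phi_G=0$. By homogeneity we may assume that all graphs
have $a$ white and $c$ black vertices. Put $s(z)=z/(1-z)$ and
\[
R_G(x;y)=\sum\ \prod_{\text{edges }uv}s(x_uy_v).
\]
The sum runs over all numberings of the white vertices by $1,\dots,a$ and of the
black vertices by $1,\dots,c$. The Taylor coefficient of $x^\mu y^\nu$ in $R_G$ is
$\partial_{p_{\mu_1}}\cdots\partial_{p_{\mu_a}}
\partial_{q_{\nu_1}}\cdots\partial_{q_{\nu_c}}\Phi_G$. Hence $\sum_Ga_GR_G=0$ as a
rational function.

Choose levels $i_1,\dots,i_a$ and $j_1,\dots,j_c$. Substitute
$x_u=t^{-i_u}/X_u$ and $y_v=t^{j_v}/Y_v$, and let $t\to\infty$. Then
\[
-s(x_uy_v)\longrightarrow
\begin{cases}
1/(1-X_uY_v)&\text{if }i_u=j_v,\\
1&\text{if }i_u<j_v,\\
0&\text{if }i_u>j_v.
\end{cases}
\]
So the Taylor coefficient of $X^\mu Y^\nu$ in the limit of $R_G$ is
$(-1)^{|E(G)|}\prod_u\partial_{p_{i_u,\mu_u}}\prod_v\partial_{q_{j_v,\nu_v}}\Psi_G$.
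It follows that $\sum_Ga_G(-1)^{|E(G)|}\Psi_G=0$.

In the rooted case, the root always gets the number $1$. We then take the
coefficient of $w^{\mu_1}$ in the component $i_1$, in place of the first
derivative.
\end{proof}

\subsection{Reciprocals of the operators}

Vectors $U=(U_1,\dots,U_L)$ are multiplied componentwise, and $D=w\,\partial_w$
acts on each component. Put
\[
\{U\}_i=\sum_{h\ge0}p_{i,h}[w^h]U_i,\qquad \{U\}=\sum_i\{U\}_i,
\]
and define
\begin{align*}
\wt Q_i&=\sum_{k\ge0}q_{i,k}w^k+\sum_{j>i}q_{j,0},
\qquad\qquad
(\wt\nabla U)_i=\sum_{k\ge1}k\,w^k\,\partial_{p_{i,k}}U_i,\\
(\wt CU)_i&=\sum_{h\ge0}\big([w^h]U_i\big)\sum_{k=0}^hp_{i,k}w^{h-k}
+\sum_{j<i}p_{j,0}\,U_i+\sum_{j>i}\{U\}_j .
\end{align*}
A series without $w$ is identified with the vector whose components are all equal
to it. All these operations have nonnegative integer coefficients.

\begin{lemma}\label{lem:ops}
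Let $A\in\A$ and $U,U'\in\A^\bullet$. Then $\{U\}\in\A$, and the series $Q$,
$AU$, $UU'$, $DU$, $\nabla A$, $\nabla U$, $CU$ belong to $\A^\bullet$. Moreover
\begin{gather*}
\{U\}^*=\{U^*\},\qquad (AU)^*=A^*U^*,\qquad (UU')^*=U^*U'^*,\qquad Q^*=-\wt Q,\\
(DU)^*=-DU^*,\qquad(\nabla A)^*=-\wt\nabla A^*,\qquad
(\nabla U)^*=-\wt\nabla U^*,\qquad(CU)^*=-\wt CU^* .
\end{gather*}
\end{lemma}

\begin{proof}
By linearity we may consider series of single graphs. The first three operations
forget the root, take a disjoint union, and glue two roots. The series $Q$ belongs
to a single rooted edge. This proves the first line.

\emph{The operators $D$ and $\nabla$.} Let $G+e$ be the graph $G$ with the edge
$e$ doubled. A weight $m(e)$ can be shared between the two copies in $m(e)-1$ ways
if weights are positive. In a layered weighting it can be shared in $m(e)+1$ ways.
Hence $\Phi_G+\Phi_{G+e}$ is the sum defining $\Phi_G$ with each term multiplied
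by $m(e)$. Its reciprocal $(-1)^{|E|}(\Psi_G-\Psi_{G+e})$ is the sum defining
$\Phi_G^*$ with each term multiplied by $-m(e)$. Summing over the edges at the
root proves the claims for $D$.

For a white vertex $v$ other than the root, let $G_v$ be obtained by gluing $v$ to
the root. If $G$ is unrooted, $v$ becomes the root. Then
\[
\nabla\Phi_G=\sum_v\sum_{e\ni v}\big(\Phi_{G_v}+\Phi_{G_v+e}\big).
\]
The layered weightings of $G_v$ with the root at level $i$ are those of $G$ in
which $v$ and the root (if there is one) are at level $i$. The preceding
computation now proves the claims for $\nabla$.

\emph{The operator $C$.} Let $e_1,\dots,e_d$ be the edges at the root, in any
order. Add a new white vertex $v$.
\begin{itemize}
\item For $1\le j\le d$, the graph $G'_j$ is obtained by moving
$e_{j+1},\dots,e_d$ from the root to $v$, and joining $v$ by a new edge to the
black end of $e_j$.
\item For $1\le j<d$, the graph $G''_j$ is obtained by moving
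$e_{j+1},\dots,e_d$ from the root to $v$, without a new edge.
\end{itemize}
For a weighting of $G$, put $s_j=m(e_1)+\dots+m(e_j)$. If the weights are
positive, an integer $k$ with $0<k<s_d$ either satisfies $s_{j-1}<k<s_j$ for a
unique $j$, or equals $s_j$ for a unique $j<d$. Taking $k$ as the new weight of
the root, we obtain
\[
C\Phi_G=\sum_{j=1}^d\Phi_{G'_j}+\sum_{j=1}^{d-1}\Phi_{G''_j}.
\]
Since $G'_j$ has one more edge than $G$, it remains to prove that
\begin{equation}\label{eq:cut}
\sum_{j=1}^d\Psi_{G'_j}-\sum_{j=1}^{d-1}\Psi_{G''_j}=\wt C\Psi_G .
\end{equation}
Fix the level $i$ of the root and the level $i'$ of $v$.

If $i'=i$, a layered weighting of $G'_j$ is a layered weighting of $G$ together
with an integer $k\in[s_{j-1},s_j]$, the new weight of the root. For $G''_j$ we
have $k=s_j$. So the left side of \eqref{eq:cut} counts each $k\in[0,s_d]$ exactly
once. This gives the first term of $\wt C$.

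If $i'<i$, the new edge of $G'_j$ imposes no further condition on the levels, and
its weight is $0$. For $j<d$ the contributions of $G'_j$ and $G''_j$ therefore
cancel. The graph $G'_d$ contributes $p_{i',0}(\Psi_G)_i$.

If $i'>i$, the same holds for the edge $e_j$ of $G'_j$. For $j>1$ the
contributions of $G'_j$ and $G''_{j-1}$ cancel. The graph $G'_1$ contributes
$\{\Psi_G\}_{i'}$. This proves \eqref{eq:cut}.
\end{proof}

\section{Positivity of the reciprocal series}\label{sec:main}

\subsection{The main result}

A \emph{map} is a connected bipartite graph drawn on a closed surface, orientable
or not, so that all faces are discs. A \emph{labeled map with face type $\pi$} has
numbered faces, the $i$th of degree $2\pi_i$. Each face has a marked white corner,
and the marked corner of the first face is oriented. Such a map has $|\pi|$ edges
and no nontrivial automorphisms.

\begin{theorem}\label{thm:main}
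Let $\pi$ be a nonempty partition and let $L\ge1$.
\begin{enumerate}
\item[(a)] The series $K_\pi$ belongs to $\A$.
\item[(b)] Consider a monomial with $v$ factors $p_{i,k}$ or $q_{i,k}$, counted
with multiplicity, and put $d=|\pi|+2-\ell(\pi)-v$. Its coefficient in
$(-1)^{|\pi|}K_\pi^*$ is a linear combination of the polynomials
$(1+b)^jb^{d-2j}$, $0\le2j\le d$, with nonnegative integer coefficients.
\item[(c)] There is a statistic $\eta$ with values in $\N$ such that
\[
(-1)^{|\pi|}K_\pi^*=\sum_{M}\sum_{(\lev,m)}b^{\eta(M,\lev,m)}
\prod_{u\in V_1}p_{\lev(u),m(u)}\prod_{v\in V_2}q_{\lev(v),m(v)} .
\]
The sums run over labeled maps $M$ with face type $\pi$ and their layered
weightings. The statistic vanishes if and only if $M$ is orientable.
\end{enumerate}
\end{theorem}

The number $d$ is the Euler genus of the maps that contribute to the monomial.
Part (b) is the reciprocal of the refined $b$-conjecture of \cite{Moz26}. In part
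(c) we prove the existence of $\eta$, which is what the $b$-conjecture asks for.
We do not give a direct rule for it.

\subsection{Bipartite maps}

\begin{lemma}\label{lem:maps}
For $b=1$ we have $K_\pi=\sum_M\Phi_M$, where $M$ runs over labeled maps with face
type $\pi$. For $b=0$ the same holds with the sum restricted to orientable maps.
\end{lemma}

\begin{proof}
Let $n=|\pi|+e$. An unlabeled map $\widehat M$ with face type $\pi\cup1^e$ has
$2n/|\operatorname{Aut}\widehat M|$ rootings. By \eqref{eq:K} and the theorem of
Goulden and Jackson, it contributes
\[
\frac{2z_\pi}{|\operatorname{Aut}\widehat M|}\binom{m_1(\pi)+e}{e}
\]
to the coefficient of $p_\mu q_\nu$ in $K_\pi$, where $\mu$ and $\nu$ are its
vertex degrees. This is the number of non-isomorphic ways to choose $e$ digons of
$\widehat M$ and to label the remaining faces.

The chosen digons form chains of parallel edges, each bounded by labeled faces.
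Replace each maximal chain by a single edge, whose weight is the number of edges
in the chain, and give weight $1$ to all other edges. This is a bijection onto the
labeled maps with face type $\pi$ and positive edge weights. It preserves the
surface, and it turns vertex degrees into vertex weights.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:system}, Lemma~\ref{lem:ops} and induction on the size,
we have $W_{\pi;k}\in\A^\bullet$ and $K_\pi\in\A$. This proves (a).

Put
\[
\wt F=\sum_{\pi\neq\emptyset}(-1)^{|\pi|}K_\pi^*\,\frac{r_\pi}{z_\pi},
\qquad
\wt W_k=\sum_\pi(-1)^{|\pi|+k}W_{\pi;k}^*\,\frac{r_\pi}{z_\pi}.
\]
Apply the reciprocity map to \eqref{eq:W1}--\eqref{eq:close}, and substitute
$r_j\mapsto(-1)^jr_j$. By Lemma~\ref{lem:ops}, each of $Q$, $D$, $C$, $\nabla$
produces a minus sign. So every term on the right of \eqref{eq:W1} and
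\eqref{eq:Wk} now carries a minus sign, and has size one less than the left side.
The factor $(-1)^{\text{size}}$ removes these signs, and we get
\begin{equation}\label{eq:positive}
\begin{aligned}
\wt W_1&=\wt Q+\wt\nabla\wt F+\sum_{j\ge1}r_j\wt W_j,\\
\wt W_{k+1}&=\big(\wt Q+(\wt\nabla\wt F)+bD+\wt C+\alpha\wt\nabla\big)\wt W_k+bk\,\wt W_k\\
&\qquad+\sum_{j=1}^{k-1}j\big((\partial_{r_j}\wt F)+\alpha\,\partial_{r_j}\big)\wt W_{k-j}
+\sum_{j\ge1}r_j\wt W_{k+j},\\
k\,\partial_{r_k}\wt F&=\{\wt W_k\}.
\end{aligned}
\end{equation}
This recursion has no subtractions. By induction on the size, the coefficients of
$r_\pi/z_\pi$ in $\wt W_k$ and in $\wt F$ are series over $\N[\alpha,b]$.

Treat $\alpha$ and $b$ as independent symbols during this induction. Give degree
$2$ to $\alpha$, degree $1$ to $b$ and to each $p_{i,k}$ and $q_{i,k}$, and degree
$0$ to $w$. Then $\wt Q$, $\wt C$ and $\{\cdot\}$ raise the degree by one, $D$
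preserves it, and $\wt\nabla$ lowers it by one. The induction shows that the
coefficient of $r_\pi/z_\pi$ is homogeneous of degree $|\pi|+k-\ell(\pi)$ in
$\wt W_k$, and of degree $|\pi|+2-\ell(\pi)$ in $\wt F$. This proves (b).

The reciprocity map commutes with specializations of $b$. Every map with face type
$\pi$ has $|\pi|$ edges. Hence Lemmas~\ref{lem:star} and~\ref{lem:maps} give
$(-1)^{|\pi|}K_\pi^*=\sum_M\Psi_M$, over all labeled maps if $b=1$ and over the
orientable ones if $b=0$.

Fix a monomial and let $\sum_jc_jb^j$ be its coefficient. By (b), all $c_j$ belong
to $\N$. The number of triples $(M,\lev,m)$ with this monomial is $\sum_jc_j$, and
exactly $c_0$ of them have $M$ orientable. Give these the value $\eta=0$. Split
the others into classes of cardinalities $c_1,c_2,\dots$, and give the class
number $j$ the value $\eta=j$. This proves (c).
\end{proof}

\section{Applications}\label{sec:appl}

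\subsection{Goulden--Jackson coefficients at negative degrees}

Fix $\pi$ and integers $a,c\ge1$. For sequences $\mu=(\mu_1,\dots,\mu_a)$ and
$\nu=(\nu_1,\dots,\nu_c)$ of positive integers with the same sum $n$, put
\[
k_\pi(\mu,\nu)=\partial_{p_{\mu_1}}\cdots\partial_{p_{\mu_a}}
\partial_{q_{\nu_1}}\cdots\partial_{q_{\nu_c}}K_\pi\big|_{p=q=0}.
\]
For $n\ge|\pi|$ this is a positive multiple of $h^{\pi\cup1^{n-|\pi|}}_{\mu\nu}$,
by \eqref{eq:K}. Consider the cone of pairs of positive real sequences with equal
sums. The hyperplanes $\sum_{i\in I}\mu_i=\sum_{j\in J}\nu_j$, for nonempty proper
subsets $I$ and $J$, cut it into open \emph{chambers}.

\begin{corollary}\label{cor:negative}
On the integer points of each chamber, $k_\pi$ coincides with a polynomial
$P(\mu,\nu)$. At each of these points,
\[
(-1)^{|\pi|+a+c-1}\,P(-\mu,-\nu)\in\N[b].
\]
\end{corollary}

\begin{proof}
Let $G$ be a graph with $a$ white and $c$ black vertices, all numbered. Consider
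the polytope of real weightings $m\ge0$ with vertex weights $(\mu,\nu)$ in the
given chamber. If $G$ is disconnected, the polytope is empty. If $G$ is connected,
it is either empty or of dimension $|E|-a-c+1$, and its relative interior consists
of the positive weightings.

The incidence matrix of $G$ is totally unimodular. So the polytope has integer
vertices, and its number of integer points is a polynomial $P_G(\mu,\nu)$ on the
chamber \citep{Stu95}. In particular, its Ehrhart polynomial is
$N\mapsto P_G(N\mu,N\nu)$. By Ehrhart--Macdonald reciprocity \citep{Sta74}, the
number of positive integer weightings is $(-1)^{|E|-a-c+1}P_G(-\mu,-\nu)$.

Now write $K_\pi=\sum_Ga_G\Phi_G$, and sum over the graphs with $a$ white and $c$
black vertices and over their numberings. We find that $k_\pi$ is a polynomial $P$
on the chamber, and that
\[
(-1)^{a+c-1}P(-\mu,-\nu)=\sum a_G(-1)^{|E(G)|}P_G(\mu,\nu).
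\]
The right side is the corresponding derivative of $K_\pi^*$ for $L=1$.
Theorem~\ref{thm:main}(b) completes the proof.
\end{proof}

\subsection{Jack characters and numbers of embeddings}

Let $N_G(\lambda)$ be the number of ways to send white vertices to rows and black
vertices to columns so that every edge is sent to a box of $\lambda$. (The colors
are exchanged relative to \cite{DS11}.) The \emph{symbol} of a function $f$ on
Young diagrams is
\[
\sigma(f)=\Pi^{-1}\sum_\lambda f(\lambda)\,\frac{J_\lambda(p)J_\lambda(q)}{j_\lambda}.
\]
The next proposition connects the expansion problem of \cite{DS11} with the series
of Goulden and Jackson.

\begin{proposition}\label{prop:trop}
If $\sigma(f)=\sum_Ga_G\Phi_G$ is a finite sum, then
\[
f=\sum_Ga_G\,(-1)^{|E(G)|}(-\alpha)^{|V_2(G)|}\,N_G .
\]
\end{proposition}

\begin{proof}
Fix $\lambda$. Substitute $p_k=\sum_ix_i^k$ and $q_k=-\alpha\sum_jy_j^k$, with one
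variable $x_i$ for each row of $\lambda$ and one variable $y_j$ for each column.
The series $\Phi_G$ becomes $(-\alpha)^{|V_2|}\sum\prod s(x_iy_j)$. Here the sum
runs over all assignments of rows and columns to the vertices, and the product
runs over the edges. By \eqref{eq:dual}, the symbol becomes the rational function
\[
\sum_\kappa f(\kappa)\,
\frac{(-1)^{|\kappa|}P^{(\alpha)}_\kappa(x)P^{(1/\alpha)}_{\kappa'}(y)}{\prod_{i,j}(1-x_iy_j)},
\]
where only finitely many $\kappa$ contribute.

Put $x_i=t^{\lambda_i+1/(i+1)}$ and $y_j=t^{-j}$, and let $t\to\infty$. The product
$x_iy_j$ tends to $\infty$ if $(i,j)\in\lambda$, and to $0$ otherwise. So
$s(x_iy_j)$ tends to $-1$ or $0$, respectively, and $\Phi_G$ tends to
$(-1)^{|E|}(-\alpha)^{|V_2|}N_G(\lambda)$.

By triangularity, the numerator of the term $\kappa$ is asymptotic to
$\prod_{(i,j)\in\kappa}(-x_iy_j)$. The denominator is asymptotic to the same
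product for $\kappa=\lambda$. Their ratio tends to $1$ if $\kappa=\lambda$, and to
$0$ otherwise. So the symbol tends to $f(\lambda)$.
\end{proof}

\begin{corollary}[\citealp{BD23}]
Let $\lambda$ have $u_i$ rows of length $v_i$, where $v_1\ge\dots\ge v_L$. Then
$(-1)^{|\pi|}\Ch_\pi(\lambda)$ is a polynomial in $b$, $u_1,\dots,u_L$ and
$-v_1,\dots,-v_L$ with nonnegative integer coefficients.
\end{corollary}

\begin{proof}
Differentiating $e^{F/\alpha}$ in the variables $r$ gives
\[
\sigma(\Ch_\pi)=\sum\prod_B\alpha^{-1}K_{\pi_B}.
\]
The sum runs over set partitions of the parts of $\pi$, and the product over their
blocks. Specialize
\[
p_{i,0}=u_i,\qquad q_{i,0}=-\alpha(v_i-v_{i+1}),\qquad p_{i,k}=q_{i,k}=0\quad(k>0),
\]
with $v_{L+1}=0$. This sends $\Psi_G$ to $(-\alpha)^{|V_2|}N_G(\lambda)$. By
Proposition~\ref{prop:trop}, it sends $\sum\prod_B\alpha^{-1}K_{\pi_B}^*$ to
$\Ch_\pi(\lambda)$.

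Only the terms in which all edge weights are zero survive. They satisfy
\eqref{eq:positive} with $D$ and $\wt\nabla$ replaced by $0$, and with
$\wt Q_i=-\alpha v_i$. Hence $(-1)^{|\pi_B|}K^*_{\pi_B}$ becomes a polynomial in
$\alpha$, $b$, $u_i$ and $-\alpha v_i$ with coefficients in $\N$. Each of its
monomials contains a factor $-\alpha v_i$, which absorbs $\alpha^{-1}$.
\end{proof}

\subsection{Maps with two prescribed profiles}

At positive degrees, the recursion recovers the known marginal positivity.

\begin{corollary}[\citealp{CD22}]
For $\mu,\pi\vdash n$, the polynomial $\sum_\nu h^\pi_{\mu\nu}\,y^{\ell(\nu)}$ in
$b$ and $y$ has nonnegative coefficients.
\end{corollary}

\begin{proof}
In the proof of Lemma~\ref{lem:ops}, each of $Q$, $D$, $C$, $\nabla$ adds at most
one edge and has nonnegative coefficients. The subtracted terms in \eqref{eq:W1}
and \eqref{eq:Wk} add no edge. By induction on the size,
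$K_\pi=\sum_Ga_G\Phi_G$, where every $G$ has at most $n$ edges and
$a_G\in\N[b]$ whenever $G$ has exactly $n$ edges.

Put $q_k=y$ for all $k$. Then $\Phi_G=y^{|V_2|}\prod_{u\in V_1}S_{\deg u}$, where
\[
S_d=\sum_{k\ge d}\binom{k-1}{d-1}p_k=p_d+\text{terms of higher degree}.
\]
So $K_\pi$ becomes a polynomial in the $S_d$ of degree at most $n$, with
$\deg S_d=d$. As a series in $p$ it has no terms of degree less than $n$. The
polynomial is therefore homogeneous of degree $n$, and only the graphs with $n$
edges contribute to it. By \eqref{eq:K}, the coefficient of $p_\mu$ is
$\frac{z_\pi}{n}\sum_\nu h^\pi_{\mu\nu}y^{\ell(\nu)}$, and the claim follows.
\end{proof}

This argument does not extend to arbitrary $q$, because there are linear relations
between series $\Phi_G$ with different numbers of edges. The subtracted terms can
then no longer be discarded. Controlling them is what remains to be done for the
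$b$-conjecture at positive degrees.

\end{document}
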